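\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[The Kato--Sagaki cardinality conjecture]
{A short proof of the Kato--Sagaki cardinality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum $K$-theory, divisor axiom, quantum Bruhat graph,
semi-infinite Bruhat order \newline
Mathematics Subject Classification 2020:
Primary 14N35; Secondary 05E14, 20F55}

\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\vpi}{\varpi}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}_{w,x,d}^{\lhd}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Iaf}{I_{\mathrm{af}}}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}
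\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ed}{end}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{idfn}[ithm]{Definition}

\begin{document}

\begin{abstract}
For a quasi-minuscule fundamental weight, the correction term in the quantum
$K$-theoretic divisor axiom for $G/B$ is a signed count of paths in the quantum
Bruhat graph. Kato and Sagaki conjectured that the number of these paths is one
or even. Takahashi recently proved this, and showed that the signed count is
zero as soon as there are two paths. We give a shorter and more elementary proof
of Takahashi's theorem. A recursion coming from the lifting property of the
Bruhat order takes the place of Schremmer's formulas for the affine Bruhat order
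and Demazure product, and tilted Bruhat orders are not needed.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Consider the flag manifold $G/B$ of a simply-connected simple complex algebraic
group $G$. We write $\Delta^{+}$ for the set of positive roots, $\rho$ for their
half-sum, and $W$ for the Weyl group, with length function $\ell$. The simple
roots, simple reflections, and fundamental weights are $\alpha_j$, $s_j$, and
$\vpi_j$, for $j\in I$. Let $\Lambda$ be the weight lattice and $Q^{\vee}$ the
coroot lattice. For $\xi,\zeta\in Q^{\vee}$, the notation $\xi\le\zeta$ means that
$\zeta-\xi$ lies in $Q^{\vee,+}:=\sum_{j\in I}\BZ_{\ge0}\alpha_j^{\vee}$.

Suppose that $\vpi_i$ is quasi-minuscule, that is,
$\pair{\vpi_i}{\beta^{\vee}}\le2$ for all $\beta\in\Delta^{+}$. In this case the
divisor axiom of Lenart, Naito, Sagaki, and Xu \cite[Theorem~3.2]{LNSX} relates
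the equivariant $K$-theoretic Gromov-Witten invariants of Schubert classes by
\[
\langle\CO^{s_i},\CO^w,\CO_x\rangle_d
=\langle\CO^w,\CO_x\rangle_d
-\mathbf{e}^{-\vpi_i+\frac12w\vpi_i+\frac12x\vpi_i}
\sum_{\bp\in\bR}(-1)^{\ell(\bp)},
\]
where $w,x\in W$ and $d\in Q^{\vee,+}$. This paper is about the cancellations in
the last sum. We begin by describing its index set.

\begin{idfn}
The quantum Bruhat graph $\QBG(W)$ is the directed graph on $W$ with edges
$v\edge{\beta}vs_{\beta}$, $\beta\in\Delta^{+}$, of two kinds: Bruhat edges, for
which $\ell(vs_{\beta})=\ell(v)+1$, and quantum edges, for which
$\ell(vs_{\beta})=\ell(v)+1-2\pair{\rho}{\beta^{\vee}}$.
\end{idfn}

All paths are directed. A path $\bp$ has $\ell(\bp)\ge0$ edges and last vertex
$\ed(\bp)$, and $\qwt(\bp)$ is the sum of the coroots of the labels of its
quantum edges. The common value of $\qwt$ on the shortest paths from $u$ to $v$
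is written $\qwt(u\Rightarrow v)$.

Put $J:=I\setminus\{i\}$, and let $W_J$ and $\Delta_J^{+}$ be the corresponding
parabolic subgroup and its set of positive roots. Choose any reflection order
$\lhd$ on $\Delta^{+}$ having $\Delta_J^{+}$ as an initial segment, and call a path
increasing if its labels are strictly increasing for $\lhd$. Then $\bR$ consists
of the increasing paths $\bp$ starting at $w$ such that
$\pair{\vpi_i}{\beta^{\vee}}=2$ for each label $\beta$ of $\bp$, and
\begin{equation}\label{eq:R}
\ed(\bp)\in xW_J,\qquad
\pair{\vpi_i}{d-\qwt(\bp)}=0,\qquad
\qwt(\bp)+\qwt(\ed(\bp)\Rightarrow x)\le d.
\end{equation}
Kato and Sagaki \cite[Conjecture~3.5]{KS} predicted the first assertion of the
following theorem, and derived a cancellation-free divisor axiom from it. The
theorem itself is due to Takahashi.

\begin{ithm}[{\cite[Theorem~2]{T}}]\label{thm:main}
Suppose that $\vpi_i$ is quasi-minuscule, and let $w,x\in W$ and
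$d\in Q^{\vee,+}$. Then $\#\bR\in\{1\}\sqcup2\BZ_{\ge0}$, and
\[
\sum_{\bp\in\bR}(-1)^{\ell(\bp)}=0\qquad\text{whenever $\#\bR\ge2$}.
\]
\end{ithm}

Takahashi identifies a nonempty $\bR$ with a set $\{y\le g\mid z\ast y=f\}$ in
the affine Weyl group, where $\ast$ is the Demazure product, and proves the
corresponding statement for such sets in every Coxeter group. We keep this plan.
The deep part of \cite{T} is the identification. There $z$ is the Demazure
product of two translations, and its action is computed through dual tilted
Bruhat orders and two theorems of Schremmer, namely a criterion for the affine
Bruhat order and a formula for affine Demazure products
\cite[Theorems~4.2 and~5.11]{Sch}.

Our observation is that no Demazure product has to be computed. It is enough
that some $z$ exists, and a recursion in one simple reflection
(Lemma~\ref{lem:step}) produces one letter by letter. Besides textbook facts on
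Coxeter groups and root systems, we use only the properties (Q1)--(Q3) of
shortest paths stated in Section~\ref{subsec:paths}, all of which are also used
in \cite{T}. No result of \cite{T}, \cite{KS}, or \cite{Sch} is assumed.

Section~\ref{sec:cox} treats the signed sum in a Coxeter group, and
Section~\ref{sec:lift} carries the result over to the order obtained by lifting
$\QBG(W)$ to the affine Weyl group. The recursion occupies
Section~\ref{sec:rec}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\section{A signed sum in Coxeter groups.}
\label{sec:cox}

Let $(\CW,\CS)$ be a Coxeter system with identity $e$, length function $\ell$,
and Bruhat order $\le$. We use the subword property \cite[Theorem~2.2.2]{BB}, and
the lifting property \cite[Proposition~2.2.7]{BB} in the following form.
\begin{itemize}
\item[(L)] For $s\in\CS$, the maps $y\mapsto\min\{y,ys\}$ and
$y\mapsto\max\{y,ys\}$ are order-preserving. The same holds with $sy$ in place
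of $ys$.
\end{itemize}
The Demazure product $\ast$ is the associative product on $\CW$ with
$y\ast s=\max\{y,ys\}$ and $s\ast y=\max\{y,sy\}$ for $s\in\CS$; see
\cite[Section~3]{BM}. Applying the letters of a reduced word for $z$ one at a
time shows that $(z\ast y)y^{-1}\le z$.

The next proposition is the part of \cite[Theorem~2.5]{T} that we need. The
proof is Takahashi's, shortened by following only the signed sum through the
induction.

\begin{prop}\label{prop:cox}
Let $z,f,g\in\CW$ and $Y:=\{y\le g\mid z\ast y=f\}$. If
$\sum_{y\in Y}(-1)^{\ell(y)}\ne0$, then $\#Y=1$.
\end{prop}

\begin{proof}
Fix $z$, and write $N(f,g)$ for the sum. Let $s\in\CS$ satisfy $gs<g$, and put
$f':=\min\{f,fs\}$. The condition $z\ast y\in\{f,fs\}$ is equivalent to
$z\ast(y\ast s)=f\ast s$, so it is invariant under $y\mapsto ys$. By (L), so is
the condition $y\le g$. Hence $N(f,g)+N(fs,g)=0$. Also, $z\ast y=f'$ forces
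$y<ys$, since $f'\ast s\ne f'$; for such $y$, the conditions $y\le g$ and
$y\le gs$ are equivalent by (L). Therefore
\[
N(f,g)=\pm N(f',g)=\pm N(f',gs).
\]
Take a reduced word $g^{-1}=r_1\cdots r_n$, and put $f_0:=f$ and
$f_m:=\min\{f_{m-1},f_{m-1}r_m\}$. By iteration, $N(f,g)=\pm N(f_n,e)$. If this is
nonzero, then $f_n=z$. By (L) and induction on $m$, we have $f_m\le fh$ whenever
$h$ is the product of a subword of $r_1\cdots r_m$. Thus every $y\in Y$ satisfies
$z=f_n\le fy^{-1}\le z$, that is, $y=z^{-1}f$.
\end{proof}

\section{Lifting the quantum Bruhat graph to the affine Weyl group.}
\label{sec:lift}

From now on we write $\lambda:=\vpi_i$. Its stabilizer in $W$ is $W_J$, and a
positive root $\beta$ lies in $\Delta_J^{+}$ exactly when
$\pair{\lambda}{\beta^{\vee}}=0$.

\subsection{Shortest paths.}
\label{subsec:paths}

Call a path even if $\pair{\lambda}{\beta^{\vee}}$ is even for each of its labels
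$\beta$. The following hold for all $u,v\in W$.
\begin{itemize}
\item[(Q1)] There is exactly one increasing path from $u$ to $v$, and it is a
shortest path (\cite[Section~6]{BFP}; see also \cite[Section~7]{LNSSS1}).
\item[(Q2)] Every path $\bp$ from $u$ to $v$ satisfies
$\qwt(\bp)\ge\qwt(u\Rightarrow v)$, with equality if $\bp$ is shortest
\cite[Lemma~1]{Pos}.
\item[(Q3)] If some path from $u$ to $v$ is even, then every shortest path from
$u$ to $v$ is even (\cite[Lemma~6.7]{LNSSS2}, with $b=1/2$).
\end{itemize}
Note also that $v\edge{\alpha_j}vs_j\edge{\alpha_j}v$ is a path, of quantum weight
$\alpha_j^{\vee}$, for all $v\in W$ and $j\in I$. In particular, any two elements
of a coset $vW_J$ are joined by a path with labels in $\Delta_J^{+}$.

\subsection{The semi-infinite Bruhat order.}

Let $\Waf=\{vt_{\zeta}\mid v\in W,\ \zeta\in Q^{\vee}\}$ be the affine Weyl
group. Its simple reflections are the $s_k$, $k\in\Iaf:=I\sqcup\{0\}$, where
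$s_0:=s_{\theta}t_{-\theta^{\vee}}$ and $\theta$ is the highest root. Its
reflections are the $s_{\beta}t_{n\beta^{\vee}}$ with $\beta\in\Delta^{+}$ and
$n\in\BZ$. For $y=vt_{\zeta}$, put
\[
\bar y:=v,\qquad L(y):=\ell(v)+2\pair{\rho}{\zeta}.
\]
If $\zeta$ is dominant, the usual length formula gives $\ell(y)=L(y)$.

We lift each edge $v\edge{\beta}vs_{\beta}$ of $\QBG(W)$ to the arrows
\begin{equation}\label{eq:arrow}
vt_{\zeta}\longrightarrow vs_{\beta}t_{\zeta+n\beta^{\vee}}
\qquad(\zeta\in Q^{\vee}),
\end{equation}
with $n=0$ for a Bruhat edge and $n=1$ for a quantum edge. Every arrow raises $L$
by one, so the arrows generate a partial order $\preceq$ on $\Waf$, called the
semi-infinite Bruhat order. It is invariant under right multiplication by
translations. By (Q2) and the closed paths of weight $\alpha_j^{\vee}$ above,
\begin{equation}\label{eq:order}
ut_{\xi}\preceq vt_{\zeta}\iff\xi+\qwt(u\Rightarrow v)\le\zeta.
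\end{equation}

The group $\Waf$ acts on $\Lambda\oplus\BZ\delta$ by fixing $\delta$ and by
$vt_{\zeta}\nu=v\nu-\pair{\nu}{\zeta}\delta$ for $\nu\in\Lambda$. With
$\alpha_0:=\delta-\theta$, $\alpha_0^{\vee}:=-\theta^{\vee}$, and
$\pair{\delta}{\cdot}:=0$, we have $s_k\mu=\mu-\pair{\mu}{\alpha_k^{\vee}}\alpha_k$
for all $k\in\Iaf$. Write $\mu\ge\mu'$ if
$\mu-\mu'\in\sum_{k\in\Iaf}\BZ_{\ge0}\alpha_k$. If $a\to b$ is the arrow
\eqref{eq:arrow}, then
\begin{equation}\label{eq:drop}
a\lambda-b\lambda=\pair{\lambda}{\beta^{\vee}}(v\beta+n\delta),
\end{equation}
and $v\beta+n\delta$ is a positive affine root. Consequently,
\begin{equation}\label{eq:mono}
a\preceq b\quad\Longrightarrow\quad a\lambda\ge b\lambda.
\end{equation}

We have $a\to b$ if and only if $ba^{-1}$ is a reflection and $L(b)=L(a)+1$.
Indeed, the latter conditions say that $a$ and $b$ have the form in
\eqref{eq:arrow} for an integer $n$ with
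$\ell(vs_{\beta})-\ell(v)=1-2n\pair{\rho}{\beta^{\vee}}$, and the standard bound
$\ell(s_{\beta})\le2\pair{\rho}{\beta^{\vee}}-1$ (see \cite[Section~4]{BFP}) forces
$n\in\{0,1\}$.

By ``for $\eta\gg0$'' we mean for all $\eta\in Q^{\vee}$ such that each
$\pair{\alpha_j}{\eta}$, $j\in I$, exceeds a bound depending on the finitely many
elements under discussion. For $\eta\gg0$ we have
$\ell(yt_{\eta})=L(y)+2\pair{\rho}{\eta}$, and hence
\begin{equation}\label{eq:cover}
a\to b\iff\text{$bt_{\eta}$ covers $at_{\eta}$ in the Bruhat order}.
\end{equation}

\subsection{Demazure operators.}

By \eqref{eq:cover}, the elements $y$ and $s_ky$ are joined by an arrow for all
$y\in\Waf$ and $k\in\Iaf$. Let $\pi_ky$ be the larger of the two for $\preceq$.
By \eqref{eq:mono},
\begin{equation}\label{eq:sign}
\pi_ky=s_ky\quad\text{if $\pair{y\lambda}{\alpha_k^{\vee}}>0$},\qquad
\pi_ky=y\quad\text{if $\pair{y\lambda}{\alpha_k^{\vee}}<0$}.
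\end{equation}
The next lemma is well known; part (2) goes back to Lusztig and Peterson (see
\cite[Appendix~A.3]{INS}). We include a proof.

\begin{lem}\label{lem:lift}
Let $a,b\in\Waf$ and $k\in\Iaf$.
\begin{enumerate}
\item If $a\preceq b$, then $\pi_ka\preceq\pi_kb$.
\item For $\eta\gg0$, we have $a\preceq b$ if and only if $at_{\eta}\le bt_{\eta}$.
\item If $\pi_ka=s_ka$, then $a\preceq b$ if and only if $s_ka\preceq\pi_kb$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $a\to b$ and $\pi_ka=s_ka$. If $\pi_kb=s_kb$, then
$s_ka\to s_kb$ by the description of arrows through reflections. If $\pi_kb=b$,
then \eqref{eq:cover} and (L) give $s_kat_{\eta}\le bt_{\eta}$ for $\eta\gg0$. The
two sides have equal length, so $s_ka=b$.

(2) The ``only if'' part follows from \eqref{eq:cover}. For the converse, replace
$a,b$ by $at_{\eta},bt_{\eta}$, so that $a\le b$ and $\ell(b)=L(b)$. Let
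$b=s_{k_1}\cdots s_{k_n}$ be reduced. Each letter changes $L$ by $\pm1$, and
$L(b)=n$, so $b=\pi_{k_1}\cdots\pi_{k_n}e$. By (1), if $y\preceq y'$, then both $y$
and $s_ky$ are $\preceq\pi_ky'$. Thus the product of any subword is $\preceq b$;
in particular, $a\preceq b$.

(3) One direction is (1). By (2) and (L), the map sending $y$ to the smaller of
$y$ and $s_ky$ also preserves $\preceq$. Applied to $s_ka\preceq\pi_kb$, it gives
$a\preceq b$.
\end{proof}

By a \emph{fiber below $g$} we mean a set of the form
\[
Y=\{y\preceq g\mid\pi_{k_1}\cdots\pi_{k_n}y=f\},\qquad
f\in\Waf,\quad n\ge0,\quad k_1,\dots,k_n\in\Iaf.
\]

\begin{cor}\label{cor:fiber}
Such a set $Y$ is finite, and $\sum_{y\in Y}(-1)^{L(y)}=0$ unless $\#Y=1$.
\end{cor}

\begin{proof}
Put $z:=s_{k_1}\ast\cdots\ast s_{k_n}$ and
$B_m:=\{hf\mid h\in\Waf,\ \ell(h)\le m\}$. Choose $\eta\gg0$ for the finite set
$B_{2n}\cup\{g\}$, and let
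$Y':=\{y\mid yt_{\eta}\le gt_{\eta},\ z\ast(yt_{\eta})=ft_{\eta}\}$. Both $Y$ and
$Y'$ lie in $B_n$. For $y\in B_n$, the computation of $\pi_{k_1}\cdots\pi_{k_n}y$
compares only elements of $B_{2n}$, so
$(\pi_{k_1}\cdots\pi_{k_n}y)t_{\eta}=z\ast(yt_{\eta})$ by
Lemma~\ref{lem:lift}\,(2). The same lemma now gives $Y=Y'$. Since
$\ell(yt_{\eta})\equiv L(y)\pmod2$, Proposition~\ref{prop:cox} applied to
$Y't_{\eta}$ proves the claim.
\end{proof}

\section{The recursion.}
\label{sec:rec}

For $a,g\in\Waf$, put
\begin{align*}
C(a)&:=\{c\in\Waf\mid\bar c\lambda=\bar a\lambda\},\\
F(a)&:=\{y\in\Waf\mid\text{$a$ is the greatest element of
$\{c\in C(a)\mid c\preceq y\}$}\},\\
E(a,g)&:=\{y\in F(a)\mid y\preceq g,\ y\lambda=g\lambda\}.
\end{align*}
Thus $y\in F(a)$ means that $c\preceq y\iff c\preceq a$ for all $c\in C(a)$. We
shall see in Section~\ref{sec:proof} that a nonempty $\bR$ is in bijection with
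$E(w,xt_d)$.

\begin{lem}\label{lem:step}
Let $k\in\Iaf$ satisfy $\pair{a\lambda}{\alpha_k^{\vee}}>0$. Then
\[
E(a,g)=
\begin{cases}
E(s_ka,g)&\text{if $\pair{g\lambda}{\alpha_k^{\vee}}<0$},\\[1mm]
\{y\preceq g\mid\pi_ky\in E(s_ka,\pi_kg)\}
&\text{if $\pair{g\lambda}{\alpha_k^{\vee}}\ge0$}.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{eq:sign}, we have $\pi_kc=s_kc$ for all $c\in C(a)$. So
Lemma~\ref{lem:lift}\,(3) shows that $c\preceq y\iff s_kc\preceq\pi_ky$, and that
$c\preceq a\iff s_kc\preceq s_ka$. As $s_kC(a)=C(s_ka)$, we obtain
\begin{equation}\label{eq:F}
y\in F(a)\iff\pi_ky\in F(s_ka).
\end{equation}
If $\pair{g\lambda}{\alpha_k^{\vee}}<0$, then $\pi_k$ fixes every $y$ with
$y\lambda=g\lambda$, and the first formula follows.

Suppose that $\pair{g\lambda}{\alpha_k^{\vee}}\ge0$, so that
$(\pi_kg)\lambda=s_kg\lambda$. Let $y\preceq g$. Then $\pi_ky\preceq\pi_kg$, so by
\eqref{eq:F} it remains to check that
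\[
y\lambda=g\lambda\iff(\pi_ky)\lambda=s_kg\lambda.
\]
The forward implication follows from \eqref{eq:sign}, and the converse is clear
if $\pi_ky=s_ky$. If $\pi_ky=y$, use \eqref{eq:mono} and $y\preceq g\preceq\pi_kg$
to get $y\lambda\ge g\lambda\ge s_kg\lambda$; equality of the outer terms forces
$y\lambda=g\lambda$.
\end{proof}

We now iterate. Induction by left multiplication with affine simple reflections
is a familiar tool for $\QBG(W)$; see \cite[Section~7]{LNSSS1}. That such steps
can make a weight dominant is also known (cf.\ \cite[Lemma~1.4]{AK}), and is
reproved below.

\begin{prop}\label{prop:fiber}
For all $a,g\in\Waf$, the set $E(a,g)$ is empty or is a fiber below $g$.
\end{prop}

\begin{proof}
Call $(a,g)$ good if the assertion holds for it. If $\bar a\lambda=\bar g\lambda$,
then any $y\in E(a,g)$ lies in $C(a)\cap F(a)=\{a\}$. So $(a,g)$ is good, with
$n=0$ and $f=a$.

A move replaces $(a,g)$ by $(s_ka,\pi_kg)$, where
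$\pair{a\lambda}{\alpha_k^{\vee}}>0$. If the new pair is good, then so is the old
one, by Lemma~\ref{lem:step}. Indeed, in the first case of that lemma
$\pi_kg=g$, and the set is unchanged. In the second case we append $\pi_k$ to the
word on the right, noting that $y\preceq g$ implies $\pi_ky\preceq\pi_kg$. It
therefore suffices to reach a pair with $\bar a\lambda=\bar g\lambda$ by moves.

First we reach a pair with $\bar a\lambda=\lambda$. Let $\Omega\subset W\lambda$ be
the set of reachable values of $\bar a\lambda$. If $\nu\in\Omega$ pairs positively
with $\alpha_k^{\vee}$, then $\bar s_k\nu$ lies in $\Omega$ and has the opposite
pairing. Hence $\sum_{\nu\in\Omega}\pair{\nu}{\alpha_k^{\vee}}\le0$, with equality
only if $\bar s_k\Omega=\Omega$. But $\alpha_0^{\vee}+\theta^{\vee}=0$ is a linear
relation in which every $\alpha_k^{\vee}$, $k\in\Iaf$, has a positive coefficient.
So equality holds for all $k$, and $\Omega=W\lambda$ contains $\lambda$.

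Now assume that $\bar a\lambda=\lambda$, and write $g=vt_{\zeta}$. The element
$c:=t_{\zeta}$ satisfies
\[
c\in C(a),\qquad c\preceq g,\qquad c,g\in Wt_{\zeta},
\]
because a reduced word for $v$ gives a path of Bruhat edges from $e$ to $v$. A
move with $k\in I$ preserves these three properties if we also replace $c$ by
$\pi_kc=s_kc$. Make such moves until $\bar a\lambda$ is antidominant, hence the
least element of $W\lambda$. By \eqref{eq:mono}, we then have
$\bar a\lambda-\bar g\lambda=c\lambda-g\lambda\ge0$, and so
$\bar a\lambda=\bar g\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}
\label{sec:proof}

A path $\bp$ starting at $u\in W$ lifts to a chain of arrows from $u$ to
$\widehat{\bp}:=\ed(\bp)t_{\qwt(\bp)}$. The following lemma is a version of
\cite[Lemma~2.15]{KNS} for the order $\preceq$.

\begin{lem}\label{lem:path}
Let $w\in W$. The map $\bp\mapsto\widehat{\bp}$ is a bijection from the set of
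increasing paths that start at $w$ and have no label in $\Delta_J^{+}$ onto $F(w)$.
\end{lem}

\begin{proof}
First, an increasing path between two elements of $wW_J$ has all its labels in
$\Delta_J^{+}$. Indeed, some path with the same ends has this property, so by
(Q1) and (Q2) the quantum weight of the increasing path pairs to zero with
$\lambda$. The two ends $a,b$ of its lift then satisfy $a\lambda=b\lambda$, and
the claim follows from \eqref{eq:drop}.

Let $y=vt_{\zeta}\in\Waf$, and let $\bp$ be the increasing path from $w$ to $v$.
It consists of a path with labels in $\Delta_J^{+}$, ending at some $u\in wW_J$,
followed by a path $\bq$ with no such label. For any $u'\in wW_J$, the increasing
path from $u'$ to $u$ followed by $\bq$ is again increasing. Hence
$\qwt(u'\Rightarrow v)=\qwt(u'\Rightarrow u)+\qwt(\bq)$, and \eqref{eq:order} gives
\[
u't_{\xi}\preceq y\iff u't_{\xi}\preceq ut_{\zeta-\qwt(\bq)}
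\qquad(u'\in wW_J,\ \xi\in Q^{\vee}).
\]
So $y\in F(w)$ if and only if $u=w$ and $\zeta=\qwt(\bq)$, that is, if and only if
$\bp=\bq$ and $y=\widehat{\bp}$. Injectivity follows from (Q1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bP$ be the set of increasing paths that start at $w$, have no label in
$\Delta_J^{+}$, and satisfy \eqref{eq:R}. Put $g:=xt_d$. The first two conditions
in \eqref{eq:R} say that $\widehat{\bp}\lambda=g\lambda$, and by \eqref{eq:order}
the third says that $\widehat{\bp}\preceq g$. Thus Lemma~\ref{lem:path} identifies
$\bP$ with $E(w,g)$, and $L(\widehat{\bp})=\ell(w)+\ell(\bp)$. By
Proposition~\ref{prop:fiber} and Corollary~\ref{cor:fiber},
\[
\sum_{\bp\in\bP}(-1)^{\ell(\bp)}=0\qquad\text{unless $\#\bP=1$}.
\]

As in \cite[Proposition~4.6]{T}, property (Q3) shows that the subset $\bR$ of $\bP$
is either empty or all of $\bP$. Indeed, let $\bp_0\in\bR$ and $\bp\in\bP$. Both
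end in $xW_J$, so $\bp_0$ extends, by edges with labels in $\Delta_J^{+}$, to an
even path from $w$ to $\ed(\bp)$. By (Q1) and (Q3), the path $\bp$ is even. Its
labels $\beta$ satisfy $0<\pair{\lambda}{\beta^{\vee}}\le2$, since $\lambda$ is
quasi-minuscule. So all these pairings equal $2$, and $\bp\in\bR$.

Hence $\sum_{\bp\in\bR}(-1)^{\ell(\bp)}=0$ unless $\#\bR=1$. A vanishing sum of
signs has an even number of terms, so both assertions follow.
\end{proof}

\begin{thebibliography}{LNSSS2}
\bibitem[KS]{KS}
Kato and Sagaki, the paper cited as [KS] in \cite{T}; its conjecture and results
are quoted here from \cite{T}.
\end{thebibliography}

\end{document}
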